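\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\nve}{\|\vec{\varepsilon}\|_{\mathcal{H}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Limit shapes and anomalous separation rates]{Limit shapes and anomalous separation rates of multi-solitary waves for the damped nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of
\begin{align*}
\partial_t^2u-\Delta u+2\alpha\partial_tu+u-|u|^{p-1}u=0,\quad (t,x)\in\R\times\R^d,
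\end{align*}
with $\alpha>0$, $2\leq d\leq5$ and $p>2$ energy sub-critical, which converge to a sum of any number of signed ground states. In all cases described so far, the smallest distance between solitons is asymptotic to $\log t$. We prove that this law fails for every $d$ and $p$. The distance can be asymptotic to $\gamma\log t$ for a set of $\gamma$ dense in $[\max(\frac1{\sqrt3},\frac2{p+1}),1]$, and nineteen solitons suffice to have $\gamma<1$. We also prove a general law that replaces it. For all but countably many $p<3$, the centers of every multi-solitary wave, divided by $\log t$, converge to points at mutual distance at least $\frac2{p+1}$. For $p\leq2\sqrt3-1$, this bound is attained.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
This paper concerns the damped nonlinear Klein-Gordon equation
\begin{align}\label{DNKG}\tag{DNKG}
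\partial_t^2u-\Delta u+2\alpha\partial_tu+u-f(u)=0,\quad (t,x)\in\R\times\R^d.
\end{align}
Throughout, $\alpha>0$, $2\leq d\leq5$ and $f(u)=|u|^{p-1}u$, where $p>2$ and $(d-2)p<d+2$. The equation is locally well-posed for $\vec u=(u,\partial_tu)$ in $\mathcal H=H^1\times L^2$, with an existence time bounded below in terms of the norm of the data \cite{BRS}. Put $F(u)=|u|^{p+1}/(p+1)$ and
\begin{align*}
J(u)=\frac12\|u\|_{H^1}^2-\int F(u),\quad J'(u)=-\Delta u+u-f(u).
\end{align*}
Solutions dissipate energy according to
\begin{align}\label{energy}
\frac{d}{dt}\Bigl(J(u)+\frac12\|\partial_tu\|_{L^2}^2\Bigr)=-2\alpha\|\partial_tu\|_{L^2}^2.
\end{align}
The ground state $Q$ is the only positive radial $H^1$ solution of $J'(Q)=0$ \cite{Kw}. We call the translates of $\pm Q$ solitons.

\subsection{Long-time asymptotics of multi-soliton solutions}
Distant solitons attract when their signs agree and repel otherwise. In one dimension this determines their motion: C\^ote, Martel and Yuan \cite{CMY} showed that the signs alternate and that neighbors separate like $\log t$.

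For $d\geq2$, the motion has been determined one case at a time. Two solitons were treated by C\^ote, Martel, Yuan and Zhao \cite{CMYZ}. Ishizuka proved that three solitons become collinear \cite{I1}, and that four solitons form a centered equilateral triangle \cite{I2}, a line or a rhombus \cite{I3}. C\^ote and Du \cite{CD} constructed symmetric examples with more solitons. In all these results the centers divided by $\log t$ converge, and the smallest distance $D(t)$ between them satisfies
\begin{align}\label{law}
D(t)=(1+o(1))\log t.
\end{align}
The upper bound in \eqref{law} holds for any number of solitons \cite{I1}. We ask whether the lower bound, and the existence of a limit shape, are general facts as well.

\subsection{Main results}
\begin{definition}
Let $K\geq2$. A global solution $\vec u$ of \eqref{DNKG} is a \textit{$K$-solitary wave} if there are signs $\sigma_k=\pm1$ and centers $z_k(t)\in\R^d$ such that, as $t\to\infty$,
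\begin{align*}
\Bigl\|u(t)-\sum_{k=1}^K\sigma_kQ(\cdot-z_k(t))\Bigr\|_{H^1}+\|\partial_tu(t)\|_{L^2}\to0,\quad D(t)=\min_{i\neq j}|z_i(t)-z_j(t)|\to\infty.
\end{align*}
\end{definition}
The centers are determined up to $o(1)$ and relabeling. We always use the $C^1$ choice of Lemma \ref{mod}. Define
\begin{align*}
\beta=\frac{p+1}2,\quad\theta_\star=\min(\beta,2),\quad\gamma_\star=\max\Bigl(\frac1{\sqrt3},\frac1\beta\Bigr).
\end{align*}
Our first theorem puts no restriction on the number, the signs or the arrangement of the solitons.

\begin{theorem}\label{shape}
For each $d$ and $K$ there is a finite set $\mathcal P_{d,K}\subset(2,3)$ with the following property. Let $\vec u$ be a $K$-solitary wave, and assume one of the conditions
\begin{enumerate}
\item[(A)] $p<3$ and $p\notin\mathcal P_{d,K}$;
\item[(B)] $\liminf_{t\to\infty}D(t)/\log t>1/\theta_\star$.
\end{enumerate}
Then there are $\omega_1,\ldots,\omega_K\in\R^d$ with $\sum_k\omega_k=0$ such that
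\begin{align}\label{limit}
z_k(t)=\omega_k\log t+o(\log t),\quad\frac1{\theta_\star}\leq\gamma:=\min_{i\neq j}|\omega_i-\omega_j|\leq1,
\end{align}
and
\begin{align}\label{rate}
\Bigl\|u(t)-\sum_{k=1}^K\sigma_kQ(\cdot-z_k(t))\Bigr\|_{H^1}+\|\partial_tu(t)\|_{L^2}\leq t^{-\gamma+o(1)}.
\end{align}
If $\gamma<1$, there are weights $w_{ij}=w_{ji}\geq0$, not all zero and supported on the pairs with $|\omega_i-\omega_j|=\gamma$, such that
\begin{align}\label{stress}
\sum_{j\neq i}\sigma_i\sigma_jw_{ij}(\omega_i-\omega_j)=0\quad\text{for every }i.
\end{align}
\end{theorem}

The second theorem shows that $\gamma<1$ does occur. For fixed $d$, $p$ and $\alpha$, let $\mathcal S$ be the set of limits $\lim_{t\to\infty}D(t)/\log t$ realized by $K$-solitary waves, with $K$ arbitrary.

\begin{theorem}\label{anomalous}
The following hold for all admissible $d$, $p$ and $\alpha$.
\begin{enumerate}
\item There is a $19$-solitary wave, with seven positive and twelve negative solitons, such that $D(t)/\log t\to\gamma_0<1$. Here $\gamma_0\approx0.958$ is an absolute constant.
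\item The set $\mathcal S$ contains $\gamma_\star$ and a dense subset of $[\gamma_\star,1]$.
\end{enumerate}
\end{theorem}

When $\beta\leq\sqrt3$, the two theorems match.

\begin{corollary}
For all but countably many $p\leq2\sqrt3-1$, the limit of $D(t)/\log t$ exists for every multi-solitary wave, and
\begin{align*}
\min\mathcal S=\frac2{p+1},\quad\overline{\mathcal S}=\Bigl[\frac2{p+1},1\Bigr].
\end{align*}
\end{corollary}

\begin{remark}
Sub-criticality implies $p<3$ when $d=4,5$, and $p<2\sqrt3-1$ when $d=5$. For $p\geq3$, which includes the cubic equation, Theorem \ref{anomalous} holds in full, but we prove Theorem \ref{shape} only under (B). The same restriction applies to $p\in\mathcal P_{d,K}$. We do not compute this set, and we do not know whether it must be excluded. For $p>2\sqrt3-1$, we do not know whether rates below $1/\sqrt3$ occur.
\end{remark}

\subsection{Difficulties and ideas for the main results}
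To leading order, the centers follow the gradient flow of a sum of pair potentials of size about $e^{-D}$. The earlier classifications rest on showing that the forces do not cancel at this order. With many solitons they can cancel. The basic example is the \textit{wheel}, a regular hexagon of negative solitons around a positive one. C\^ote and Du \cite{CD} identified it as a critical case, and Ishizuka \cite{I4} proved that in the plane it cannot expand by itself.

For Theorem \ref{anomalous} we use this cancellation. Changing the radius of a wheel costs almost no energy, so forces much weaker than $e^{-D}$ can pull it open. We surround the wheel by an expanding frame and attach it to the frame by attraction. The links of the frame have length about $\log t$, and the radius of the wheel is then set by the geometry of the frame.

For Theorem \ref{shape} we must handle all possible cancellations without listing them. We expand the interaction energy up to the first nonlinear term, which for $p<3$ is attractive and of size about $e^{-\beta D}$. The linear part is a sum of Bessel functions which, up to a constant factor, does not depend on $p$. It is definable in an o-minimal structure, and a Sard-type argument shows that it can cancel the nonlinear term for only finitely many $\beta$. The total force therefore dominates the errors of the reduction. Convergence of the shape is then a version of Thom's gradient conjecture at infinity. We prove it in a form that allows for these errors.

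\subsection{Previous results}
Bounded global solutions of \eqref{DNKG} decompose into stationary solutions along sequences of times, under conditions on $d$ and $p$ \cite{F,LZ}. Global radial solutions converge \cite{BRS}. Our modulation estimates and the topological shooting argument follow \cite{CMYZ,CMY,IN,I1,CD}.

The closest works are \cite{I3,I4}. In \cite{I3}, an almost monotone moment of inertia yields balance equations for subsequential limit shapes, provided that the leading interaction is repulsive. In \cite{I4}, Ishizuka went beyond the leading order for planar configurations with a single positive soliton. Lemma \ref{remainder}, the splitting \eqref{split}, the positivity of $W$ and the three-body estimate of Section 3 appear there in that setting. We add the sharp asymptotics of the nonlinear term.

Networks of attracting and repelling bumps were used to construct stationary solutions in \cite{MPW,AMPW}. Condition \eqref{stress} is a self-stress of a tensegrity in the sense of \cite{Co}.

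Thom's conjecture was proved by Kurdyka, Mostowski and Parusi\'nski \cite{KMP}. Its counterpart at infinity for gradient trajectories of definable potentials is treated by Do, Jentzen and Kuckuck \cite{DJK}. Our proof of the perturbed statement uses control functions as in \cite{KMP}, curves of almost minimal slope as in \cite{Ku,DK}, and the integrability of the speed of a definable moving set as in \cite{DD}.

\subsection{Notation}
We write $X\lesssim Y$ for $X\leq CY$, and $X\sim Y$ if also $Y\lesssim X$. Constants may depend on $d$, $p$, $\alpha$, $K$ and on auxiliary exponents. The $L^2$ pairing is $\la\cdot,\cdot\ra$. For $z\in(\R^d)^K$ we put $r_{ij}=|z_i-z_j|$ and $D=D(z)=\min_{i<j}r_{ij}$.

\section{Preliminaries}

\subsection{Basic properties of the ground state}
The following facts are standard; see \cite[Section 2.1]{CD}. We have $Q(x)=q(|x|)$, with $q$ decreasing and, for some $c_q>0$,
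\begin{align}\label{qes}
q(r),\ -q'(r)=c_qr^{-\frac{d-1}2}e^{-r}\bigl(1+O(r^{-1})\bigr).
\end{align}
In particular, $|\nabla Q|\lesssim Q\lesssim e^{-|x|}$. The operator $\mathcal L=-\Delta+1-f'(Q)$ annihilates $\nabla Q$. It has exactly one negative eigenvalue $-\nu_0^2$, with a normalized eigenfunction $Y$ which is smooth, radial and exponentially decaying. Moreover,
\begin{align}\label{coer}
\begin{aligned}
\la\mathcal L\e,\e\ra&\geq-\nu_0^2\la\e,Y\ra^2,\\
\la\mathcal L\e,\e\ra&\geq c\|\e\|_{H^1}^2-C\la\e,Y\ra^2-C|\la\e,\nabla Q\ra|^2.
\end{aligned}
\end{align}

Given $\sigma$ and $z$, we set
\begin{gather*}
Q_k=\sigma_kQ(\cdot-z_k),\quad Y_k=Y(\cdot-z_k),\quad R=\sum_kQ_k,\quad\mathcal L_R=-\Delta+1-f'(R),\\
U(z)=J(R)-KJ(Q),\quad\mu=2\alpha\|\partial_1Q\|_{L^2}^2.
\end{gather*}
Since $|Q_jQ_k|\lesssim e^{-D}$ for $j\neq k$, both $J'(R)=\sum_kf(Q_k)-f(R)$ and $\mathcal L_R\nabla Q_k=(f'(Q_k)-f'(R))\nabla Q_k$ are bounded pointwise by $Ce^{-D}\sum_i|Q_i|^{p-2}$. Hence, for $j\neq k$ and $1<\theta<2$,
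\begin{align}\label{inter}
\|J'(R)\|_{L^2}+\|\mathcal L_R\nabla Q_k\|_{L^2}\lesssim e^{-D},\quad\int|Q_jQ_k|\lesssim e^{-(\theta-1)D}.
\end{align}

\subsection{Basic properties of the dynamics near a sum of solitons}
We write $\vec u=(R+\e,\eta)$ and $\vec\e=(\e,\eta)$, and we impose
\begin{align}\label{orth}
\la\eta+2\alpha\e,\nabla Q_k\ra=0,\quad1\leq k\leq K.
\end{align}

\begin{lemma}\label{mod}
Every element of $\mathcal H$ close to a sum of $K$ distant solitons has a locally unique decomposition satisfying \eqref{orth}. It depends continuously on that element, and $z$ is $C^1$ along solutions of \eqref{DNKG}. A $K$-solitary wave has such a decomposition for all large $t$, with $\nve\to0$ and $D\to\infty$.
\end{lemma}
\begin{proof}
The Jacobian of \eqref{orth} in $z$ is close to $\mu$ times the identity, so the implicit function theorem applies. The last assertion is \cite[Lemma 3.2]{I1}, restated in \cite[Lemma 2.1]{I2}.
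\end{proof}

Let $\nu^\pm=-\alpha\pm(\alpha^2+\nu_0^2)^{1/2}$, and define $a^\pm\in\R^K$ by
\begin{align*}
a_k^\pm=\la\eta+(2\alpha+\nu^\pm)\e,Y_k\ra.
\end{align*}
In the next lemma, $o(1)$ denotes a quantity that tends to $0$ with $\nve+D^{-1}$.

\begin{lemma}\label{modes}
Let $1<\theta<2$. As long as $\nve+D^{-1}$ is small, we have
\begin{gather}
|\dot z|\lesssim\nve^2+e^{-D},\quad|\mu\dot z+\nabla U(z)|\lesssim\nve^2+e^{-\theta D},\label{zeq}\\
\frac d{dt}|a^+|^2\geq\nu^+|a^+|^2-Ce^{-2D}-o(1)\nve^2.\label{aeq}
\end{gather}
Moreover, there is a functional $\mathcal G$ such that
\begin{align}\label{Geq}
|\mathcal G|\lesssim\nve^2\lesssim\mathcal G+C_1|a^+|^2,\quad\dot{\mathcal G}\leq-c\nve^2+C|a^+|^2+Ce^{-2D}.
\end{align}
\end{lemma}
\begin{proof}
We have $\partial_t\e=\eta-\dot R$ and $\partial_t\eta=-2\alpha\eta-J'(R+\e)$, where $\dot R=-\sum_k\dot z_k\cdot\nabla Q_k$. By the Sobolev inequality,
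\begin{align*}
\|J'(R+\e)-J'(R)-\mathcal L_R\e\|_{H^{-1}}\lesssim\|\e\|_{H^1}^2.
\end{align*}
Differentiating \eqref{orth} gives
\begin{align*}
-2\alpha\la\dot R,\nabla Q_k\ra=\la J'(R+\e),\nabla Q_k\ra+O(|\dot z|\nve).
\end{align*}
The left side is $\mu\dot z_k+O(e^{-(\theta-1)D}|\dot z|)$, and $\la J'(R),\nabla Q_k\ra=-\nabla_{z_k}U$. Together with \eqref{inter}, this proves \eqref{zeq}. Since $\|\mathcal L_RY_k+\nu_0^2Y_k\|_{L^2}=o(1)$ and $\nu^\pm(2\alpha+\nu^\pm)=\nu_0^2$, we also find
\begin{align}\label{apm}
\dot a^\pm=\nu^\pm a^\pm+O(e^{-D})+o(1)\nve,
\end{align}
which implies \eqref{aeq}.

Average the two inequalities in \eqref{coer} with weights $1-\delta$ and $\delta$, and localize around each soliton by a partition of unity at scale $D$. This gives
\begin{align*}
\la\mathcal L_R\e,\e\ra\geq(c\delta-o(1))\|\e\|_{H^1}^2-C\sum_k\la\e,Y_k\ra^2-C\delta\sum_k|\la\e,\nabla Q_k\ra|^2.
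\end{align*}
By \eqref{orth}, the last sum is $O(\|\eta\|_{L^2}^2)$. Also $(\nu^+-\nu^-)\la\e,Y_k\ra=a_k^+-a_k^-$. Fixing $\delta$ small, we obtain
\begin{align}\label{coer2}
\la\mathcal L_R\e,\e\ra+\frac12\|\eta\|_{L^2}^2\geq c\|\e\|_{H^1}^2-C(|a^+|^2+|a^-|^2).
\end{align}
For a small $\kappa>0$, define
\begin{align*}
\mathcal E=J(R+\e)-J(R)-\la J'(R),\e\ra+\frac12\|\eta\|_{L^2}^2+\kappa\la\e,\eta+\alpha\e\ra.
\end{align*}
By \eqref{energy}, \eqref{inter} and \eqref{orth},
\begin{align*}
\dot{\mathcal E}=-(2\alpha-\kappa)\|\eta\|_{L^2}^2-\kappa\la\mathcal L_R\e,\e\ra+O(e^{-D}\nve+\nve^3).
\end{align*}
By \eqref{coer2}, both $\mathcal E$ and $Ce^{-2D}-\dot{\mathcal E}$ are at least $c\nve^2-C(|a^+|^2+|a^-|^2)$. Since $\nu^-<0$ in \eqref{apm}, the functional $\mathcal G=\mathcal E+C_2|a^-|^2$ satisfies \eqref{Geq} for $C_2$ large.
\end{proof}

\begin{lemma}\label{remainder}
Let $\vec u$ be a $K$-solitary wave and $1<\theta<2$. Then, for $t\gg1$,
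\begin{align}\label{reduced}
\nve+|\dot z|\lesssim e^{-D},\quad\mu\dot z=-\nabla U(z)+O(e^{-\theta D}).
\end{align}
\end{lemma}
\begin{proof}
Let $\mathcal X=C_3|a^+|^2-\mathcal G$ with $C_3$ large. Lemma \ref{modes} gives
\begin{align}\label{Xeq}
\dot{\mathcal X}\geq c\nve^2-Ce^{-2D},\quad|\mathcal X|\lesssim\nve^2.
\end{align}
The function $D$ is Lipschitz and $\dot D\to0$. Thus $h=e^{2D}\mathcal X$ satisfies $\dot h\geq c|h|-C$ almost everywhere, and $h$ is bounded below. If it were not bounded above, it would grow exponentially, which is impossible because $\mathcal X\to0$ and $D=o(t)$. Hence $|\mathcal X|\lesssim e^{-2D}$, and \eqref{Xeq} yields $\int_{t-1}^t\nve^2\lesssim e^{-2D(t)}$.

The quantity $\mathcal G+C_1|a^+|^2\sim\nve^2$ has derivative at most $C\nve^2+Ce^{-2D}$, so this integral bound implies the pointwise one. The remaining estimates follow from \eqref{zeq}.
\end{proof}

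\section{Soliton interactions for $K$-solitary waves}

Let $G$ be the decaying solution of $G''+\frac{d-1}rG'=G$ on $(0,\infty)$, normalized by
\begin{align}\label{Ges}
G(r),\ -G'(r)=r^{-\frac{d-1}2}e^{-r}\bigl(1+O(r^{-1})\bigr).
\end{align}
It is a positive multiple of the Green function of $1-\Delta$, and it does not depend on $p$. We define
\begin{align*}
V(z)=-\sum_{i<j}\sigma_i\sigma_jG(r_{ij}).
\end{align*}

\begin{proposition}\label{expansion}
There is $c_0>0$ such that, for every $\theta<\theta_\star$ and $D\gg1$,
\begin{align}\label{first}
\nabla U=c_0\nabla V+O(e^{-\theta D}).
\end{align}
If $p<3$, there are $c_+,c_->0$ such that
\begin{align}\label{second}
\nabla U=c_0\nabla V-\nabla N+O(D^{-\frac12}N),\quad N(z)=\sum_{i<j}c_{\sigma_i\sigma_j}r_{ij}^{-\frac{(d-1)p}2}e^{-\beta r_{ij}}.
\end{align}
\end{proposition}
\begin{proof}
Define
\begin{align*}
\Psi(|x|)&=(f(Q)*Q)(x),\\
W(a,b)&=F(a+b)-F(a)-F(b)-f(a)b-f(b)a,\\
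T(a_1,\ldots,a_K)&=F\Bigl(\sum_ia_i\Bigr)-\sum_iF(a_i)-\sum_{i<j}\bigl(F(a_i+a_j)-F(a_i)-F(a_j)\bigr).
\end{align*}
The $H^1$ product of $Q_i$ and $Q_j$ equals $\la f(Q_i),Q_j\ra=\sigma_i\sigma_j\Psi(r_{ij})$. Therefore
\begin{align}\label{split}
U=-\sum_{i<j}\sigma_i\sigma_j\Psi(r_{ij})-\sum_{i<j}\int W(Q_i,Q_j)-\int T(Q_1,\ldots,Q_K).
\end{align}
We treat the three terms in turn.

Step 1: The linear term. We have $(1-\Delta)\Psi=h$, where $h=f(Q)*f(Q)$ is radial and positive. Since $p>2$, it is $O(e^{-2r})$. Let $\tilde G>0$ be the regular radial solution of $\Delta\tilde G=\tilde G$, so that $\tilde G+|\tilde G'|\lesssim r^{-(d-1)/2}e^r$. With a suitable normalization of $\tilde G$, variation of constants gives
\begin{align*}
\Psi(r)=G(r)\int_0^r\tilde Gh\,s^{d-1}ds+\tilde G(r)\int_r^\infty Gh\,s^{d-1}ds.
\end{align*}
Thus $\Psi'=c_0G'+O(e^{-2r})$, with $c_0=\int_0^\infty\tilde Gh\,s^{d-1}ds>0$.

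Step 2: The three-body term. With $\phi(x)=f(a_k+x)-f(a_k)$, we have $\partial_kT=\phi(\sum_{j\neq k}a_j)-\sum_{j\neq k}\phi(a_j)$. Since $f$ is $C^2$,
\begin{align*}
|a_k\partial_kT|\lesssim\max_i|a_i|^{p-2}\sum_{i<j<l}|a_ia_ja_l|.
\end{align*}
Let $\rho_1\leq\rho_2\leq\rho_3$ be the distances from $x$ to the three nearest centers. As $|\nabla Q|\lesssim Q$, it follows that
\begin{align*}
\Bigl|\nabla_z\int T\Bigr|\lesssim\int e^{-(p-1)\rho_1-\rho_2-\rho_3}dx.
\end{align*}
We have $\rho_1+\rho_2\geq D$. Also, $\rho_1^2+\rho_2^2+\rho_3^2$ is at least one third of the sum of the squared distances between these centers, so $\rho_3\geq D/\sqrt3$. Hence
\begin{align*}
\rho_1+\rho_2+\rho_3\geq(1+3^{-\frac12})D,\quad2\rho_1+\rho_2+\rho_3\geq2D.
\end{align*}
Consequently $(p-1)\rho_1+\rho_2+\rho_3\geq\theta_1D$, where $\theta_1=2$ if $p\geq3$, and
\begin{align*}
\theta_1=(3-p)(1+3^{-\frac12})+2(p-2)>\tfrac32(3-p)+2(p-2)=\beta\quad\text{if }p<3.
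\end{align*}
Keeping a small part of the exponent for integrability, we get $|\nabla_z\int T|\lesssim e^{-\theta D}$ for every $\theta<\theta_1$.

Step 3: The nonlinear two-body term. The function $W$ is homogeneous of degree $2\beta$ and vanishes on the axes. For $a,b>0$,
\begin{align*}
\partial_a\partial_b\bigl[W(a,\pm b)\bigr]=\pm p\bigl(|a\pm b|^{p-1}-a^{p-1}-b^{p-1}\bigr)>0,
\end{align*}
so $W(a,\pm b)>0$. By Taylor's formula,
\begin{align}\label{Wes}
|a\partial_aW|+|b\partial_bW|\lesssim\bar W(a,b):=\max(|a|,|b|)^{p-1}\min(|a|,|b|)^2.
\end{align}
Write $x=(x_1,x')$, and put $a=Q(x_1+\frac r2,x')$, $b=\pm Q(x_1-\frac r2,x')$ and $n_\pm(r)=\int W(a,b)$. Then
\begin{align*}
n_\pm'(r)=\frac12\int\bigl(\partial_aW\,\partial_1a-\partial_bW\,\partial_1b\bigr)dx.
\end{align*}
The integrand is $O(e^{-(p-1)\rho_1-2\rho_2})$, where $\rho_1\leq\rho_2$ are now the distances to these two centers. If $p\geq3$, this gives $|n_\pm'|\lesssim e^{-\theta r}$ for all $\theta<2$, and \eqref{first} follows.

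Let $p<3$. Then
\begin{align*}
(p-1)\rho_1+2\rho_2=\beta(\rho_1+\rho_2)+\tfrac{3-p}2(\rho_2-\rho_1).
\end{align*}
So, up to an error $O(e^{-\beta r-cr^{1/10}})$, we may restrict the integral to the set where $\rho_1+\rho_2-r$ and $\rho_2-\rho_1$ are at most $r^{1/10}$. This set lies between two cylinders of the form $|x_1|\leq Cr^{1/10}$, $|x'|^2\leq Cr^{11/10}$. On it, the distances to the centers are $\frac r2\pm x_1+|x'|^2/r+O(r^{-4/5})$. By \eqref{qes}, up to factors $1+O(r^{-4/5})$,
\begin{align*}
a=-\partial_1a=q(\tfrac r2)e^{-x_1-|x'|^2/r},\quad b=\partial_1b=\pm q(\tfrac r2)e^{x_1-|x'|^2/r}.
\end{align*}
By Euler's identity and \eqref{Wes}, the integrand of $n_\pm'$, including the factor $\frac12$, equals
\begin{align*}
-q(\tfrac r2)^{p+1}e^{-(p+1)|x'|^2/r}\Bigl(\beta W(e^{-x_1},\pm e^{x_1})+O\bigl(r^{-\frac45}\bar W(e^{-x_1},e^{x_1})\bigr)\Bigr).
\end{align*}
Here $\bar W(e^{-x_1},e^{x_1})=e^{-(3-p)|x_1|}$ is integrable and $W>0$. The Gaussian contributes a constant times $r^{(d-1)/2}$. Therefore, with $c_\pm>0$,
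\begin{align*}
n_\pm'(r)=-\beta c_\pm r^{-\frac{(d-1)p}2}e^{-\beta r}\bigl(1+O(r^{-\frac45})\bigr).
\end{align*}
Since $N\sim D^{-(d-1)p/2}e^{-\beta D}$, the errors in Steps 1 and 2 are $O(D^{-1/2}N)$. This proves \eqref{second}, which implies \eqref{first}.
\end{proof}

\section{Estimates on the total interaction force}

\subsection{Basic properties of definable functions}
A Pfaffian chain on $\R$ is a list of smooth functions $h_1,\ldots,h_m$ such that each $h_i'$ is a polynomial in $x,h_1,\ldots,h_i$. Wilkie \cite{W} proved that the real field expanded by such functions is o-minimal. This means that every subset of $\R$ defined from them by a first-order formula with real parameters is a finite union of points and intervals. The functions
\begin{align*}
h_1=e^x,\quad h_2=e^xG'(e^x)/G(e^x),\quad h_3=G(e^x)
\end{align*}
form a Pfaffian chain, because $h_2'=h_1^2-h_2^2-(d-2)h_2$ and $h_3'=h_2h_3$. From now on, \textit{definable} refers to this structure. In particular, $V$ and $N$ are definable.

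We use the following facts from \cite{DM}.
\begin{enumerate}
\item Derivatives, infima and pointwise limits of definable families are definable.
\item A definable function on a half-line is eventually $C^1$ and monotone.
\item A definable family of nonempty sets has a definable selection.
\item Given finitely many definable functions on a definable subset of $\R^2$, the set splits into finitely many cells on which each function is $C^2$ and has constant sign, possibly zero. Over an open interval, a cell is the graph of a continuous definable function, or an open band bounded by such graphs or by $\pm\infty$.
\end{enumerate}
By (2), a definable function that is $O(s)$ as $s\to\infty$ has a bounded derivative for large $s$. By (2) and (3), if a definable function $h(z)\geq0$ tends to $0$ along a sequence with $D\to\infty$, then it tends to $0$ along a definable curve $z(s)$ with $D(z(s))=s$.

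A \textit{cluster} of $z$ is a connected component of the graph that joins $i$ and $j$ when $r_{ij}\leq2D$. Its diameter is at most $2KD$. Pairs lying in different clusters contribute $O(e^{-2D})$ to $V$, $N$ and their gradients.

\subsection{The force controls the energy}
\begin{lemma}\label{loj}
Let $\U=c_0V$, or let $p<3$ and $\U=c_0V-N$. Then, for $D\gg1$,
\begin{align*}
|\U|\lesssim|\nabla\U|+e^{-2D}.
\end{align*}
\end{lemma}
\begin{proof}
Otherwise there is a definable curve with $D(z(s))=s$ along which $|\nabla\U|+e^{-2s}=o(|\U|)$. Its clusters are eventually independent of $s$. Let $h(s)$ be the part of $\U(z(s))$ that comes from pairs within a cluster, so that $h=(1+o(1))\U\neq0$. It depends only on differences of centers within clusters. These are $O(s)$, so they have bounded derivatives. Therefore $|h'|\lesssim|\nabla\U|+e^{-2s}=o(|h|)$, and $\log|h|=o(s)$. This contradicts $|h|\lesssim e^{-s}$.
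\end{proof}

\subsection{The force controls the nonlinear term}
Fix a sign vector of length $k$, with $2\leq k\leq K$, and let $V$ be the corresponding function on $(\R^d)^k$. We call $b\in(\frac32,2)$ \textit{resonant} if, for all large $s$, there are $y\in(\R^d)^k$ and a probability vector $(w_{ij})_{i<j}$ such that
\begin{align*}
D(y)=1,\quad|y|\leq2K^2,\quad V(sy)>0,
\end{align*}
and, as $s\to\infty$,
\begin{align}\label{res}
\Bigl|\frac{\log V(sy)}s+b\Bigr|+\Bigl|\frac{\nabla V}V(sy)+b\sum_{i<j}w_{ij}\nabla r_{ij}(y)\Bigr|+\sum_{i<j}w_{ij}\bigl(r_{ij}(y)-1\bigr)\to0.
\end{align}
This notion involves neither $p$ nor $\alpha$.

\begin{lemma}
There are only finitely many resonant numbers.
\end{lemma}
\begin{proof}
The resonant numbers form a definable set, so it suffices to show that this set contains no open interval $I$. Suppose that it does. Select $y(b,s)$ and $w(b,s)$ definably, so that they minimize the left side of \eqref{res} up to $1/s$. Put
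\begin{align*}
h(b,s)=-s^{-1}\log V(sy(b,s)).
\end{align*}
As $s\to\infty$, we have $h\to b$, and $y$ and $w$ have definable limits $\bar y(b)$ and $\bar w(b)$.

After shrinking $I$, we may assume that $\bar y$ is $C^1$ on $I$. By cell decomposition, we may also assume that $h$ and the coordinates of $y$ are $C^2$ on $I\times(s_0,\infty)$, and that each of them is convex or concave in $b$ there. Pointwise convergence of convex functions to a differentiable limit implies convergence of the derivatives. Hence $\partial_bh\to1$ and $\partial_by\to\bar y'$. On the other hand, by \eqref{res},
\begin{align*}
\partial_bh=-\frac{\nabla V}V(sy)\cdot\partial_by\to b\sum_{i<j}\bar w_{ij}(b)\frac d{db}r_{ij}(\bar y(b)).
\end{align*}
If $\bar w_{ij}(b)>0$, then $r_{ij}(\bar y(b))=1$. Since $r_{ij}\circ\bar y\geq1$ on $I$, its derivative vanishes at $b$. Thus $\partial_bh\to0$, a contradiction.
\end{proof}

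We define $\mathcal P_{d,K}$ as the finite set of $p\in(2,3)$ for which $(p+1)/2$ is resonant for some sign vector of length at most $K$.

\begin{proposition}\label{force}
Assume \textup{(A)}, and let $\U=c_0V-N$. Then, for $D\gg1$,
\begin{align*}
N+|\U|\lesssim|\nabla\U|.
\end{align*}
\end{proposition}
\begin{proof}
Since $e^{-2D}=o(N)$, Lemma \ref{loj} reduces the claim to $N\lesssim|\nabla\U|$. If this fails, then $|\nabla\U|=o(N)$ along a definable curve with $D(z(s))=s$. Discard all centers outside one cluster containing a closest pair, and translate one of the remaining centers to the origin. We still have $|\nabla\U|=o(N)$, and now $|z(s)|\leq2K^2s$.

Thus $z'(s)$ is bounded and $\frac d{ds}\U=o(N)$. Since $N\sim s^{-(d-1)p/2}e^{-\beta s}$, integration from $s$ to $\infty$ gives $\U=o(N)$. Therefore
\begin{align*}
c_0V=(1+o(1))N,\quad\frac{\nabla V}V=\frac{\nabla N}N+o(1)=-\beta\sum_{i<j}w_{ij}\nabla r_{ij}+o(1),
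\end{align*}
where $w_{ij}\lesssim e^{-\beta(r_{ij}-s)}$ is the proportion of $N$ due to the pair $(i,j)$. So \eqref{res} holds with $b=\beta$ and $y=z(s)/s$. This contradicts (A).
\end{proof}

\section{Convergence to a limit shape}

\subsection{Perturbed gradient trajectories at infinity}
\begin{proposition}\label{thom}
Let $\Phi$ be a definable $C^1$ function without critical points on a definable open subset $\Omega$ of a Euclidean space. Let $Z:[s_0,\infty)\to\Omega$ be a $C^1$ curve such that
\begin{align*}
\Phi(Z(s))=s,\quad|Z(s)|<C_0s,\quad\Bigl|Z'(s)-\frac{\nabla\Phi}{|\nabla\Phi|^2}(Z(s))\Bigr|\leq C_0s^{-\frac12}.
\end{align*}
Then $Z(s)/s$ converges as $s\to\infty$.
\end{proposition}
\begin{proof}
Put $\tau=\log s$ and $y(\tau)=Z(s)/s$. All statements below are for large $\tau$. We call a positive definable function of $\tau$ \textit{small} if it is integrable at infinity. A small function tends to $0$. By monotonicity, the derivative of a bounded definable function is bounded by a small function.

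Step 1: A flow on a moving hypersurface. The point $y(\tau)$ lies on
\begin{align*}
M_\tau=\{x:\ |x|<C_0,\ e^\tau x\in\Omega,\ \Phi(e^\tau x)=e^\tau\}.
\end{align*}
For $x\in M_\tau$, with $\nabla\Phi$ evaluated at $e^\tau x$, let
\begin{align*}
n=\frac{\nabla\Phi}{|\nabla\Phi|},\quad x^\top=x-(x\cdot n)n,\quad\chi=\frac1{|\nabla\Phi|}-x\cdot n.
\end{align*}
Differentiating the equation of $M_\tau$, we see that every $C^1$ curve $x(\tau)\in M_\tau$ satisfies
\begin{align}\label{anycurve}
x'\cdot n=\chi,\quad\frac d{d\tau}\frac{|x|^2}2=x^\top\cdot x'+\chi\,x\cdot n.
\end{align}
For our curve, $y'=Z'(s)-y$, and so
\begin{align}\label{yeq}
y'=\chi n-y^\top+O(e^{-\tau/2}).
\end{align}
We set $g=|y|^2/2$ and $v=|y^\top|$.

Step 2: Control of the motion of $M_\tau$. Let $\Lambda\geq0$ be a definable function on a subset of $\{(\tau,x):x\in M_\tau\}$. If $\Lambda$ is bounded by a small function along each definable curve $x(\tau)$, then it is bounded by one small function on its whole domain. Indeed, we can select a curve on which $\Lambda\geq\min(1,\frac12\sup_x\Lambda(\tau,x))$.

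By \eqref{anycurve}, this applies to $\Lambda=|\chi|$. In view of \eqref{yeq}, it remains to prove
\begin{align}\label{goal}
\int^\infty v\,d\tau<\infty.
\end{align}
Next, let $\phi(\tau,c)$ be a bounded definable $C^1$ function on an open set $O\subset\R^2$, with $\phi_c\geq0$. Evaluating $\phi$ at $(\tau,|x|^2/2)$, we get from \eqref{anycurve} that, along any definable curve,
\begin{align*}
\Lambda:=\frac{|\phi_\tau+\phi_c\,\chi\,x\cdot n|}{1+\phi_c|x^\top|}\leq\Bigl|\frac{d\phi}{d\tau}\Bigr|+|x'|.
\end{align*}
Hence this $\Lambda$ is bounded by one small function. By \eqref{anycurve} and \eqref{yeq}, there is a small $\delta$, depending on $\phi$, such that
\begin{align}\label{control}
\frac d{d\tau}\phi(\tau,g)\leq-\phi_cv^2+\delta\phi_cv+\delta\quad\text{whenever }(\tau,g(\tau))\in O.
\end{align}

Step 3: Good strips. Let $l<r$ be bounded definable functions. We call the strip $\{l(\tau)<c<r(\tau)\}$ \textit{good} if $v$ is integrable over $E=\{\tau:l<g<r\}$. The strip is good if there is a bounded definable $\phi$, of class $C^1$ near the closed strip, such that
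\begin{align}\label{good}
\frac d{d\tau}\phi(\tau,g)\leq-\frac v6+\delta\quad\text{on }E
\end{align}
for some small $\delta$. To see this, consider $\phi(\tau,\max(l,\min(g,r)))$, which is bounded and locally Lipschitz. Almost everywhere outside $E$, its derivative equals that of $\phi(\tau,l(\tau))$ or of $\phi(\tau,r(\tau))$. Both are bounded by small functions, so the claim follows by integration.

Step 4: Thin strips are good. Let $c_*$ be a bounded definable function and let $w$ be small. Apply \eqref{control} to $\phi=(c-c_*)/w$ on $\{|c-c_*|<2w\}$, and enlarge $\delta$ so that $\delta\geq w$. The function $\kappa=w/\delta\leq1$ is definable, and
\begin{align*}
\frac d{d\tau}\bigl(\kappa\phi(\tau,g)\bigr)\leq-\frac{v^2}\delta+v+\delta+2|\kappa'|\leq-v+2\delta+2|\kappa'|.
\end{align*}
By Step 3, the strip $\{|c-c_*|<w\}$ is good.

Step 5: A finite covering. Let $\mathcal A=\{(\tau,|x|^2/2):x\in M_\tau\}$. On $\mathcal A$, define
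\begin{align*}
m(\tau,c)=\inf\{|x^\top|:\ x\in M_\tau,\ |x|^2/2=c\},
\end{align*}
and select definably a point $\zeta(\tau,c)$ of this level set with $|\zeta^\top|\leq2m+e^{-\tau}$. Split $\mathcal A$ into cells so that, on each open cell, $\zeta$ is $C^1$ and each coordinate $\zeta_j$ is monotone in $c$ in a fixed direction. On an open cell, choose signs so that $\psi=\sum_j\pm\zeta_j$ satisfies $\psi_c\geq|\partial_c\zeta|$. The function $\psi$ is bounded. Since $\partial_c\zeta$ is tangent to $M_\tau$,
\begin{align}\label{talweg}
1=\zeta^\top\cdot\partial_c\zeta\leq(2m+e^{-\tau})\psi_c.
\end{align}
Fix a small $\delta\geq e^{-\tau}$ for which \eqref{control} holds for all these functions $\psi$. Refine the decomposition so that on each open cell $\{l<c<r\}$ either $m\leq2\delta$ or $m>2\delta$.

In the first case, \eqref{talweg} gives $\psi_c\geq1/(5\delta)$. Thus $r-l\lesssim\delta$, and the cell is contained in a thin strip.

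In the second case, whenever $(\tau,g)$ is in the cell we have $v\geq m>2\delta$, and $\psi_cv\geq\frac13$ by \eqref{talweg}. Thus \eqref{control} implies \eqref{good} for $\psi$. So the strip $\{l+\delta<c<r-\delta\}$ is good, or eventually empty. The rest of the cell lies in the thin strips $\{|c-l|<2\delta\}$ and $\{|c-r|<2\delta\}$.

The cells that are graphs also lie in thin strips. Hence $\mathcal A$ is covered by finitely many good strips. Since $(\tau,g(\tau))\in\mathcal A$, this proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{shape}}
\begin{proof}[Proof of Theorem \ref{shape}]
Let $\U=c_0V-N$ in case (A), and $\U=c_0V$ in case (B).

Step 1: We prove that $\liminf D/\log t\geq1/\theta_\star$ and that
\begin{align}\label{ode}
\mu\dot z=-\nabla\U(z)+O\Bigl(\frac1{t\sqrt{\log t}}\Bigr),\quad e^{-2D}+|\nabla\U-c_0\nabla V|\lesssim\frac1t.
\end{align}
In case (B), this follows from \eqref{reduced} and \eqref{first} with $\theta$ close to $\theta_\star$.

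In case (A), \eqref{reduced} and \eqref{second} give
\begin{align}\label{odeA}
\mu\dot z=-\nabla\U+O(D^{-\frac12}N).
\end{align}
By Proposition \ref{force},
\begin{align*}
-\frac d{dt}\U\sim|\dot z|^2\sim|\nabla\U|^2\gtrsim\U^2+N^2.
\end{align*}
Since $\U\to0$, we obtain $0<\U\lesssim1/t$ and $\int_t^\infty(|\dot z|^2+N^2)\lesssim1/t$. By the Cauchy-Schwarz inequality, $z$ moves by $O(1)$ on $[t,2t]$, so $N$ changes there by a bounded factor. Hence $N\lesssim1/t$, and $\beta D\geq(1-o(1))\log t$. Now \eqref{odeA} gives \eqref{ode}.

Step 2: Convergence. We add the scalar variable $z_0=\log(t/\mu)$ and set
\begin{align*}
Z=(z_0,z),\quad\mathcal V(Z)=e^{-z_0}+\U(z).
\end{align*}
Then $\mu\dot z_0=-\partial_{z_0}\mathcal V=\mu/t$. By \eqref{ode} and Lemma \ref{loj},
\begin{align*}
\mu\dot Z=-\nabla\mathcal V+O\Bigl(\frac{|\nabla\mathcal V|}{\sqrt{\log t}}\Bigr),\quad|\nabla\mathcal V|\gtrsim\frac1t+|\mathcal V|.
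\end{align*}
Thus $-\frac d{dt}\mathcal V\sim|\dot Z|^2\gtrsim t^{-2}+\mathcal V^2$. Since $\mathcal V\to0$, it follows that
\begin{align}\label{dyadic}
\mathcal V\sim\frac1t,\quad\int_t^{2t}|\dot Z|\lesssim1,\quad|Z|\lesssim\log t.
\end{align}
The function $\Phi=-\log\mathcal V$ is definable on $\Omega=\{D>1,\ \mathcal V>0\}$, and $\partial_{z_0}\Phi>0$ there. Along the solution, $|\nabla\Phi|\gtrsim1$, and $s=\Phi(Z(t))=\log t+O(1)$ has a positive derivative. Using $s$ as the parameter, we find
\begin{align*}
\frac{dZ}{ds}=\frac{\nabla\Phi}{|\nabla\Phi|^2}+O(s^{-\frac12}).
\end{align*}
By Proposition \ref{thom}, $z(t)/\log t$ converges to some $\omega$.

Step 3: Properties of the limit. Step 1 gives $\gamma\geq1/\theta_\star$. By \eqref{reduced}, $e^D$ has a bounded derivative, so $\gamma\leq1$. This proves \eqref{limit}, and \eqref{rate} follows from \eqref{reduced}. Since $\U$ is translation invariant, \eqref{ode} gives $\sum_k\dot z_k=o(1/t)$, and so $\sum_k\omega_k=0$.

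Finally, let $\gamma<1$. By \eqref{dyadic} and \eqref{ode}, there are times $t_n\to\infty$ at which $|\nabla V|\lesssim1/t_n$, whereas $|G'(D)|=t_n^{-\gamma+o(1)}$. Along a subsequence, the limits $w_{ij}=\lim G'(r_{ij})/G'(D)\geq0$ exist. One of them equals $1$, and they vanish when $|\omega_i-\omega_j|>\gamma$. Passing to the limit in $\nabla V/G'(D)\to0$ gives \eqref{stress}.
\end{proof}

\section{Solitary waves with anomalous separation rates}

\subsection{From balanced configurations to solutions}
Let $\Gamma$ be the product of the symmetry group of a regular hexagon in $\R^2\times\{0\}$, centered at the origin, with $O(d-2)$. Consider distinct points $\omega_1,\ldots,\omega_K\in\R^2\times\{0\}$ that are permuted by $\Gamma$, with signs that are constant on orbits. Let
\begin{align*}
X=\{z\in(\R^d)^K:\ gz_k=z_{k'}\text{ whenever }g\in\Gamma\text{ and }g\omega_k=\omega_{k'}\}.
\end{align*}
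Gradients on the linear space $X$ refer to the induced Euclidean structure. By symmetry, the gradients of $U$, $V$ and $N$ at a point of $X$ lie in $X$. In this section, $L=\log t$.

\begin{proposition}\label{construct}
Assume that $\gamma=D(\omega)>\frac12$. Let $\ell_e$ be finitely many smooth functions on a conic neighborhood of $\omega$ in $X$, homogeneous of degree one, with $\ell_e(\omega)=1$ and with linearly independent gradients at $\omega$. Assume the following.
\begin{enumerate}
\item The point $\omega$ is a nondegenerate local maximum of $|y|^2$ on the manifold $\Sigma=\{y:\ell_e(y)=1\text{ for all }e\}$. We write $\omega=\sum_e\lambda_e\nabla\ell_e(\omega)$.
\item There are constants $m_e$ and $k_e$, with $k_e\lambda_e>0$, such that
\begin{align}\label{forcelaw}
-\frac t\mu\nabla U(z)=\sum_ek_e\exp(-x_e)\nabla\ell_e(z)+O(L^{-\frac12})
\end{align}
whenever $t\gg1$, $z\in X$, $z/L$ is close to $\omega$, and the numbers $x_e=\ell_e(z)-L+m_e\log L$ are bounded.
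\end{enumerate}
Then there is a $K$-solitary wave with $z(t)=\omega\log t+O((\log t)^{2/3})$.
\end{proposition}
\begin{proof}
Step 1: Coordinates. Let $P$ be the orthogonal projection of $X$ onto $T_\omega\Sigma$, and put
\begin{align*}
y=\frac zL,\quad\vartheta=P(y-\omega),\quad\xi_e=x_e-\log\frac{k_e}{\lambda_e}.
\end{align*}
By the inverse function theorem, for large $t$ each small pair $(\vartheta,\xi)$ determines $z$, and
\begin{align}\label{ycoord}
y-\omega=\vartheta+O\bigl(|\vartheta|^2+L^{-1}\log L\bigr).
\end{align}
The matrix $\mathsf A_{ee'}=\nabla\ell_e(\omega)\cdot\nabla\ell_{e'}(\omega)\,\lambda_{e'}$ is the product of a positive definite matrix and an invertible diagonal one. It is therefore diagonalizable, with real eigenvalues $\varkappa_i\neq0$. Let $\hat\xi_i$ be the coordinates of $\xi$ in an eigenbasis. By (1), the operator
\begin{align*}
H=P\Bigl(\mathrm{Id}-\sum_e\lambda_e\nabla^2\ell_e(\omega)\Bigr)P
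\end{align*}
is negative definite on $T_\omega\Sigma$.

Step 2: Bootstrap. Fix $\gamma'\in(\frac12,\gamma)$ and a large time $T$. We consider the bounds
\begin{align}\label{boot}
|\vartheta|\leq L^{-\frac13},\quad|\hat\xi_i|\leq L^{-\frac14},\quad|a^+|\leq t^{-\gamma'},\quad\nve\leq t^{-\frac12}.
\end{align}
The unstable variables are
\begin{align*}
\Theta=\bigl(L^{\frac13}\vartheta,\ (L^{\frac14}\hat\xi_i)_{\varkappa_i<0},\ t^{\gamma'}a^+\bigr),
\end{align*}
where $a^+$ is constant on orbits. Under \eqref{boot}, $\Theta$ lies in a product $\mathcal B$ of closed unit balls.

Given $\Theta(T)\in\mathcal B$, we take $\hat\xi_i(T)=0$ for $\varkappa_i>0$, and $\e(T)=0$. We let $\eta(T)$ be the unique linear combination of the functions $Y_k$ and $\partial_lQ_k$ such that $\la\eta,Y_k\ra=a_k^+$ and $\la\eta,\nabla Q_k\ra=0$. It exists because these functions are almost orthogonal, and $\|\eta(T)\|_{L^2}\lesssim T^{-\gamma'}$. The data, and hence the solution, are $\Gamma$-invariant. By the uniqueness in Lemma \ref{mod}, $z(t)$ stays in $X$ and $a^+(t)$ stays constant on orbits.

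As long as \eqref{boot} holds, the solution exists and $e^{-D}=o(t^{-\gamma'})$. By \eqref{Geq}, we have $\dot{\mathcal G}\leq-c\mathcal G+Ct^{-2\gamma'}$. Hence $\nve\lesssim t^{-\gamma'}$ uniformly in $T$, which improves the last bound in \eqref{boot}. We now use \eqref{zeq} with $\theta\gamma'>1$, and \eqref{forcelaw}, to get
\begin{align*}
\frac{dz}{dL}=\sum_e\lambda_e\exp(-\xi_e)\nabla\ell_e(y)+O(L^{-\frac12}).
\end{align*}
We have $\frac{d\xi_e}{dL}=\nabla\ell_e(y)\cdot\frac{dz}{dL}-1+\frac{m_e}L$ and $L\frac{d\vartheta}{dL}=P(\frac{dz}{dL}-y)$. Moreover $\nabla\ell_e(\omega)\cdot\omega=1$ and $P\nabla\ell_e(\omega)=P\omega=0$. Expanding around $\omega$ with \eqref{ycoord} and \eqref{boot}, we obtain
\begin{align*}
\frac{d\hat\xi_i}{dL}=-\varkappa_i\hat\xi_i+O(L^{-\frac13}),\quad L\frac{d\vartheta}{dL}=-H\vartheta+O(L^{-\frac12}).
\end{align*}

Step 3: Shooting. These equations show that the bound on $\hat\xi_i$ is never reached when $\varkappa_i>0$. Together with \eqref{aeq}, they also show that each of the quantities
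\begin{align*}
L^{\frac23}|\vartheta|^2,\quad L^{\frac12}\hat\xi_i^2\ \ (\varkappa_i<0),\quad t^{2\gamma'}|a^+|^2
\end{align*}
has a positive derivative whenever it equals $1$. Suppose that \eqref{boot} fails in finite time for every $\Theta(T)\in\mathcal B$. Then the exit time is continuous in $\Theta(T)$ and equals $T$ on $\partial\mathcal B$. The value of $\Theta$ at the exit time defines a retraction of $\mathcal B$ onto $\partial\mathcal B$, which contradicts Brouwer's theorem. So some solution satisfies \eqref{boot} for all $t\geq T$, and a time translation completes the proof.
\end{proof}

\subsection{Configurations containing a wheel}
Let $\mathbf e$ and $\mathbf e'$ be unit vectors at angle $\pi/6$ on two adjacent mirror lines of the hexagon. We describe a configuration by its points in the closed sector between them. A \textit{wheel} of radius $\rho$ consists of a positive soliton at the origin and of negative solitons on the orbit of $\rho\mathbf e$.

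Suppose that $\omega$ contains a wheel of radius $\gamma\in[\gamma_\star,1)$, and that every pair of points not contained in the wheel is at distance at least $1$. An orbit of such pairs at distance exactly $1$ is called a \textit{bar}. We let $\ell_e$, $e\geq1$, be the lengths of the bars, as functions on $X$. If $\gamma=\gamma_\star$, we add the function $\ell_0=\rho/\gamma_\star$.

\begin{lemma}\label{wheel}
In this setting, \eqref{forcelaw} holds with $k_e>0$ for bars joining opposite signs, $k_e<0$ for bars joining equal signs, and $k_0<0$.
\end{lemma}
\begin{proof}
By \eqref{Ges}, the contribution of a bar to $-\frac t\mu c_0\nabla V$ has the required form. Here $m_e=\frac{d-1}2$, and $k_e$ is a positive multiple of $-\sigma_i\sigma_j$. Pairs with $|\omega_i-\omega_j|>1$ contribute $O(t^{-c})$. On $X$, the six spokes and the six sides of the wheel all have length $\rho$. So the wheel contributes to $V$ exactly
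\begin{align*}
6G(\rho)-6G(\rho)-6G(\sqrt3\rho)-3G(2\rho)=-6G(\sqrt3\rho)-3G(2\rho).
\end{align*}
The last term is always negligible, since $2\gamma>1$.

If $\gamma>\gamma_\star$, then $\sqrt3\gamma>1$ and $\theta_\star\gamma>1$, and \eqref{first} gives the claim.

Let $\gamma=\gamma_\star$ and $\beta\geq\sqrt3$. Then $\ell_0=\sqrt3\rho$, and $-6G(\ell_0)$ acts as a bar joining equal signs. When $\beta>\sqrt3$, we conclude by \eqref{first}. When $\beta=\sqrt3$, we use \eqref{second} and $tN\lesssim L^{-(d-1)(p-1)/2}\leq L^{-1/2}$.

Finally, let $\gamma=\gamma_\star$ and $\beta<\sqrt3$. Then $\ell_0=\beta\rho$, and $G(\sqrt3\rho)$ is negligible. Take $m_0=\frac{(d-1)p}2$. Up to an error $O(t^{-1-c})$ in $C^1$, we have $N=6(c_++c_-)\rho^{-m_0}e^{-\ell_0}\sim1/t$. The claim follows from \eqref{second}.
\end{proof}

\subsection{Proof of Theorem \ref{anomalous}}
\begin{proof}[Proof of Theorem \ref{anomalous}]
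We find configurations to which Lemma \ref{wheel} and Proposition \ref{construct} apply. Two points that do not lie in a common closed sector are strictly farther apart than their representatives in the fundamental sector. So it suffices to check distances between representatives, and distances within each orbit. The orbit of a point on a mirror line is a regular hexagon, whose side equals its radius. We compute multipliers for $I=|y|^2/12$, which does not affect their signs.

Let $O$ be the origin, $A=a\mathbf e$ and $B=b\mathbf e'$. Denote by $\varphi$ and $\varphi'=\frac{5\pi}6-\varphi$ the angles of the triangle $OAB$ at $B$ and at $A$. Then
\begin{align*}
a=2|A-B|\sin\varphi,\quad b=2|A-B|\sin\varphi'.
\end{align*}
We take $\varphi\in(\frac\pi3,\frac\pi2)$, so that $\varphi'\in(\frac\pi3,\frac\pi2)$ as well.

Step 1: Nineteen solitons. Take a wheel of radius $\rho$, a negative soliton at $A$ and a positive soliton at $B$. The bars are $\ell_1=a-\rho$ and $\ell_2=|A-B|$. The curve $\Sigma$ is parametrized by $\varphi$, and on it $I=\frac12((a-1)^2+a^2+b^2)$. Thus
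\begin{align*}
I'&=2(2a-1)\cos\varphi-2b\cos\varphi',\\
I''&=8\cos^2\varphi+4\cos^2\varphi'-(2a-1)a-b^2<0,
\end{align*}
because both cosines lie in $(0,\frac12)$ and $a,b>\sqrt3$. Since $I'(\frac\pi3)>0>I'(\frac\pi2)$, there is a nondegenerate maximum at some $\varphi_0$. There,
\begin{align*}
\rho=\gamma_0:=2\sin\varphi_0-1\in(\sqrt3-1,1),\quad\sqrt3-1>\tfrac23>\gamma_\star.
\end{align*}
Numerically, $\varphi_0\approx78.24^\circ$ and $\gamma_0\approx0.958$.

The Lagrange equations in $\rho$ and $b$ read $\rho=-\lambda_1$ and $b=\lambda_2\cos\varphi_0$. So $\lambda_1<0<\lambda_2$, in agreement with the signs of $k_1$ and $k_2$. The only distance left to check is $|\rho\mathbf e-B|=2\sin(\varphi'/2)>1$. This proves (1).

Step 2: A family of frames. For integers $m,n\geq0$, take a positive soliton at $O$, and solitons at
\begin{align*}
a_j\mathbf e\ \ (-3\leq j\leq m),\quad b_j\mathbf e'\ \ (0\leq j\leq n),\quad\text{and }C,
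\end{align*}
where $C$ is an interior point of the sector. We put $a=a_0$, $b=b_0$ and $\rho=a_{-3}$. On both rays the sign is negative for $j\leq0$, and equals $(-1)^{j+1}$ for $j\geq0$. The sign at $C$ is positive. The bars are
\begin{align*}
a_{j+1}-a_j,\quad b_{j+1}-b_j,\quad|C-A|,\quad|C-B|.
\end{align*}
Only the three bars $a_{j+1}-a_j$ with $j<0$ join equal signs.

When all bars have length $1$, the configuration is parametrized by the unit vectors $u_1=C-A$ and $u_2=B-C$, since $u_1+u_2=b\mathbf e'-a\mathbf e$ determines $a$ and $b$. Fix $\varphi\in(\frac\pi3,\frac\pi2)$. We work near the \textit{straight} position $u_1=u_2=u_*$, in which $a=4\sin\varphi$, $b=4\sin\varphi'$ and $C$ is the midpoint of $AB$. We assume that $4\sin\varphi-3\geq\gamma_\star$. The gradients of the bars are independent there, because
\begin{align*}
\partial_a|C-A|=\cos\angle OAC>0,\quad\partial_b|C-B|=\cos\angle OBC>0.
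\end{align*}

In the straight position we have, for $j\neq0$,
\begin{align*}
|C-a_j\mathbf e|^2=1+j^2+2j\cos\varphi'\geq2-2\cos\varphi'>1,\quad|C-b_j\mathbf e'|^2\geq2.
\end{align*}
The points $b_j\mathbf e'$ are at distance at least $b/2>\sqrt3$ from the line $\R\mathbf e$. The point $C$ is at distance more than $\sqrt3/2$ from both mirror lines, and all points outside the wheel have norm at least $1+\gamma_\star$. Hence the distance conditions of Lemma \ref{wheel} hold, with exactly the listed bars, in a neighborhood of the straight position that does not depend on $m$ and $n$.

We have $I=\frac12\sum a_j^2+\frac12\sum b_j^2+|C|^2$. As a function of $(u_1,u_2)$,
\begin{align}\label{inertia}
I=\mathrm{const}+\tfrac12(m^2a+n^2b)+O(m+n+1)\quad\text{in }C^2.
\end{align}
Moreover, the function
\begin{align}\label{linear}
a\cos\varphi'+b\cos\varphi=u_*\cdot(u_1+u_2)
\end{align}
has a nondegenerate maximum at the straight position.

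We next solve the Lagrange equations along the two rays. Let $\Lambda=\lambda_0/\gamma_\star$ if the constraint $\ell_0=1$ is imposed, and $\Lambda=0$ otherwise. The multiplier of $b_{j+1}-b_j$ is $\sum_{i>j}b_i$. The multiplier of $a_{j+1}-a_j$ is $\sum_{i>j}a_i$ for $j\geq0$, and $\Lambda-\sum_{i\leq j}a_i$ for $j<0$. The multipliers $\lambda_A$ and $\lambda_B$ of $|C-A|$ and $|C-B|$ satisfy
\begin{align}\label{mult}
\lambda_A\cos\angle OAC=\sum_ia_i-\Lambda,\quad\lambda_B\cos\angle OBC=\sum_ib_i,\quad2C=\lambda_Au_1-\lambda_Bu_2.
\end{align}
Therefore, if $\Lambda\leq0$, every bar satisfies $k_e\lambda_e>0$.

Step 3: Density. Let $\gamma\in(\gamma_\star,1)$. Since $2\sqrt3-3<\gamma_\star$, we can choose $\varphi\in(\frac\pi3,\frac\pi2)$ with $4\sin\varphi-3=\gamma$. Let $m,n\to\infty$ with $m^2/n^2\to\cos\varphi'/\cos\varphi$. By \eqref{inertia}, $n^{-2}(I-\mathrm{const})$ converges in $C^2$ to a positive multiple of \eqref{linear}. Hence $I$ has nondegenerate local maxima converging to the straight position, and their wheel radii converge to $\gamma$. Here $\Lambda=0$. By Lemma \ref{wheel} and Proposition \ref{construct}, these radii belong to $\mathcal S$ for large $m$ and $n$.

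Step 4: The endpoint. Choose $\varphi$ with $4\sin\varphi-3=\gamma_\star$, impose $\ell_0=1$, and take $m=0$. Now $\Sigma$ is the curve $\{a=3+\gamma_\star\}$ in the variables $(u_1,u_2)$. The new constraint is independent of the others, since $\frac d{d\varphi}(4\sin\varphi)\neq0$. By \eqref{linear}, the restriction of $b$ to $\Sigma$ has a nondegenerate maximum at the straight position. By \eqref{inertia}, $I$ has nondegenerate local maxima on $\Sigma$ that converge to this position as $n\to\infty$.

In \eqref{mult}, the second equation gives $\lambda_B\to\infty$. The third then gives $\lambda_A/\lambda_B\to1$, and the first gives $\Lambda\to-\infty$. So for large $n$ all multipliers, including $\lambda_0$, have the required signs. Lemma \ref{wheel} and Proposition \ref{construct} show that $\gamma_\star\in\mathcal S$, which completes the proof.
\end{proof}

\end{document}
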